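# Totally geodesic foliations on Seifert 3-manifolds: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mounoud proved that, up to a double cover, every Seifert 3-manifold has a codimension-one foliation that is totally geodesic for some Lorentzian metric. We give a short, self-contained proof in which the metric is defined by one global formula. No cover is needed.

## 1. Introduction

All objects are $C^\infty$, and manifolds have no boundary. Lorentzian metrics have signature $(-,+,\dots,+)$ and need not be time-orientable.

A *tube* is a mapping torus
$$(\mathbb R^2\times\mathbb R)\big/\big((p,t+1)\sim(Ap,t)\big),$$
where $A\in O(2)$ has finite order $m$. It is foliated by the images of the vertical lines. The function $r=|p|$ is well defined on it, and the circle $r=0$ is its *core*.

A *Seifert manifold* is a 3-manifold foliated by circles, the *fibres*, in which every fibre is the core of an open set isomorphic to a tube. This includes the Seifert 3-manifolds of [M, §2.3], where $A$ is a rotation.

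**Theorem 1.** *Every Seifert 3-manifold $M$ carries a Lorentzian metric and a totally geodesic codimension-one foliation orthogonal to the fibres. All leaves are spacelike, except for a nonempty, locally finite family of lightlike tori or Klein bottles. If the fibres can be coherently oriented, the foliation is transversely orientable and the fibres are the orbits of an isometric circle action.*

### Previous results

Totally geodesic foliations whose leaves all have the same causal type were studied by Carrière and Ghys [CG] (spacelike), Zeghib [Z] (lightlike), and Boubel, Mounoud and Tarquini [BMT] (timelike). Yokumoto [Y1] constructed examples of mixed type on the 3-manifolds with a Heegaard splitting of genus one.

Mounoud [M, Théorème 6] proved existence on all Seifert 3-manifolds, up to a double cover. His is the only proof I know. He trivializes the fibration outside some solid tori, spins the horizontal foliation and glues in Reeb components. He then obtains the metric from a general criterion for Riemannian flows [M, Théorème 5]. That criterion occupies §§5.1–5.3 of his paper. It requires an analysis of "attractive" leaves, local metrics near the lightlike leaves, a global compatibility condition and a gluing of bundle-like metrics.

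### What is new

1. The criterion and the gluing of metrics are replaced by formula (1) below. The sign analysis reduces to the inequality $\omega(X)\ge0$.
2. The foliation is the kernel of a 1-form obtained by a radial integration. Regular and exceptional fibres are treated alike, and no classification of circle bundles or Seifert fibrations is used.
3. The double cover is removed. We assume neither compactness nor any orientability.

Our foliation has the same shape as Mounoud's, and formula (4) is Reeb's classical turbulization. It is classical that an integrable distribution orthogonal to a Killing field is totally geodesic; Yokumoto studies such foliations in [Y2]. Formula (1) is modelled on the Eddington–Finkelstein form of a static metric at a horizon. Similar metrics on circle bundles, with everywhere null fibres, appear in [L, Proposition 3.1].

Sections 2 and 3 contain the whole proof. The appendix, which is not used for Theorem 1, concerns the general criterion that we bypass. It shows that the statement in the 2004 preprint needs a stronger local hypothesis, and proves a corrected version. The results of [M] on purely lightlike foliations and on existence in higher dimensions are not treated here.

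## 2. The metric

Products of 1-forms are symmetric: $2\eta\omega=\eta\otimes\omega+\omega\otimes\eta$.

**Lemma 2.** *Let $X$ be a unit Killing field of a Riemannian metric $\gamma$, and put $\eta=\gamma(X,\cdot)$. Let $\omega$ be a nowhere zero 1-form such that*
$$\omega\wedge d\omega=0,\qquad L_X\omega=0,\qquad f:=\omega(X)\ge0 .$$
*Then*
$$g=\gamma+(f-1)\,\eta^2-2\,\eta\,\omega \tag{1}$$
*is a Lorentzian metric for which $X$ is Killing and $\ker\omega=X^\perp$ is totally geodesic. The leaves are spacelike where $f>0$ and lightlike where $f=0$.*

*Proof.* We have $g(X,\cdot)=\eta+(f-1)\eta-\omega-f\eta=-\omega$. Hence $X^\perp=\ker\omega$ and $g(X,X)=-f$.

On the hyperplane $\ker\eta$, the form $g$ equals $\gamma$ and is positive definite. It also has a negative vector: if $\omega(W)=1$ and $\varepsilon>0$ is small, then
$$g(X+\varepsilon W,X+\varepsilon W)=-f-2\varepsilon+\varepsilon^2g(W,W)<0 .$$
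So $g$ is Lorentzian, and $X^\perp$ has the stated type.

Every term of (1) is $X$-invariant, so $L_Xg=0$. Let $Y,Z$ be vector fields tangent to $X^\perp$. Then $[Y,Z]$ is also tangent to $X^\perp$, and Koszul's formula reduces to
$$2g(\nabla_YZ,X)=-(L_Xg)(Y,Z). \tag{2}$$
Thus $\nabla_YZ$ is tangent to $X^\perp$. So $\nabla$ restricts to a connection on each leaf, whatever its type, and the leaves are totally geodesic. ∎

## 3. Proof of Theorem 1

### Step 1. The circle action

Fix any Riemannian metric on $M$. Let $\ell(x)$ be the length of the fibre through $x$, multiplied by the order of its holonomy. In a tube, $\ell([p,t])$ is the length of the loop $s\mapsto[p,t+s]$, $0\le s\le m$, so $\ell$ is smooth.

Let $\pm X$ be the vectors of length $\ell$ tangent to the fibres. The flow of $X$ runs through the loop above in time 1, so it is 1-periodic. Average the metric over this flow and divide the result by the new squared length of $X$. This gives a metric $\gamma$, independent of the sign of $X$, for which $X$ is a unit Killing field. Put $\eta=\gamma(X,\cdot)$.

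*Sign convention.* If the fibres cannot be coherently oriented, $X$ is defined only up to a local choice of sign. All differential forms constructed below are then understood to change sign with $X$, as $\eta$ does. Formulas in a tube refer to the choice with $dt(X)>0$. Both $\ker\omega$ and the metric (1) are unchanged by
$$(X,\eta,\omega)\mapsto(-X,-\eta,-\omega),$$
so they are defined on $M$ itself. Since Lemma 2 is local, it remains only to construct $\omega$.

### Step 2. Closed 1-forms equal to 1 on $X$

Choose a locally finite cover of $M$ by relatively compact tubes $T_i$, with cores $C_i$. Choose a subordinate partition of unity $(\rho_i)$, and average it to make it $X$-invariant.

On $T_i$, let $\theta_i$ be the average of $dt/m$ over the flow. Since $t$ increases by $m$ in time 1,
$$d\theta_i=0,\qquad \theta_i(X)=1 .$$

We now find a form with the same properties on the complement of the cores. Since $\eta(X)=1$ and $L_X\eta=0$, Cartan's formula gives $\iota_Xd\eta=0$. The form $\rho_i\,d\eta$ is therefore $X$-invariant and annihilates $X$. In the coordinates of $T_i$, it is the pullback of a compactly supported, $A$-invariant 2-form on $\mathbb R^2$. Write it in polar coordinates as $\kappa_i(r,\varphi)\,dr\wedge d\varphi$, and set
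$$\beta_i=-\Big(\int_r^\infty \kappa_i(s,\varphi)\,ds\Big)\,d\varphi\qquad(r>0).$$

This form is $A$-invariant, because $A$ preserves $r$ and acts by $\varphi\mapsto\pm\varphi+\text{const}$. It vanishes for large $r$, so it extends by zero to $M\setminus C_i$. It satisfies $d\beta_i=\rho_i\,d\eta$ and $\beta_i(X)=0$. Hence, on $M\setminus\bigcup_i C_i$,
$$\theta=\eta-\sum_i\beta_i\qquad\text{satisfies}\qquad d\theta=0,\quad\theta(X)=1. \tag{3}$$
By Cartan's formula, $\theta$ and the $\theta_i$ are $X$-invariant.

### Step 3. The foliation

Discard repetitions among the cores. After rescaling $p$ in each tube, we may assume that the sets $V_i=\{r\le3\}\subset T_i$ are pairwise disjoint.

Choose a smooth function $f:[0,\infty)\to[0,1]$ that equals 1 outside $(\frac12,2)$ and vanishes only at 1, where it vanishes to infinite order. Put $\omega=\theta$ outside the $V_i$, and on $V_i$ put
$$\omega=(1-f(r))\,dr+f(r)\,\vartheta,\qquad
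\vartheta=\begin{cases}\theta_i&\text{if } r\le1,\\ \theta&\text{if } r>1.\end{cases} \tag{4}$$

We check the hypotheses of Lemma 2.

* **Smoothness.** We have $\omega=\theta_i$ for $r\le\frac12$ and $\omega=\theta$ for $r\ge2$. Near $r=1$, both $\theta$ and $\theta_i$ are smooth and $f$ vanishes to infinite order, so $f(r)\vartheta$ is smooth.
* **Invariance.** The function $r$ and the forms $\theta,\theta_i$ are $X$-invariant.
* **Sign and nonvanishing.** The function $\omega(X)$ equals $f(r)$ on $V_i$ and 1 elsewhere. It is positive except on the surfaces $\{r=1\}\subset V_i$, where it vanishes and $\omega=dr\ne0$.
* **Integrability.** Outside the $V_i$, $\omega$ is closed. In $V_i$, for $r\ne1$, we have $d\omega=f'(r)\,dr\wedge\vartheta$, so $\omega\wedge d\omega=0$. By continuity this holds everywhere.

Lemma 2 now provides the metric. The lightlike leaves are the surfaces $\{r=1\}\subset V_i$, which are tori or Klein bottles. If the fibres are coherently oriented, $X$ and $\omega$ are globally defined, which gives the last assertion. ∎

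## Appendix. The criterion for general Riemannian flows

Let $M$ now have any dimension, and let $X$ be a nowhere zero vector field. A covariant tensor is *basic* if it is $X$-invariant and vanishes whenever one argument is $X$. Assume that $X$ generates a Riemannian flow: there is a basic, positive semidefinite symmetric tensor $h$ with kernel $\mathbb RX$. It is a metric on $\nu=TM/\mathbb RX$.

Let $\mathcal F=\ker\omega$ be a codimension-one foliation, and put $f=\omega(X)$. Assume that $\Sigma=\{f=0\}$ is a finite union of compact leaves. This is the setting of [M, Théorème 5].

We use one standard fact about Riemannian foliations [Mo]. For a bundle-like Riemannian metric, the signed distance $r$ to the saturated hypersurface $\Sigma$ is basic near $\Sigma$, and its gradient $Z$ satisfies $[X,Z]\in\mathbb RX$.

**Theorem 3.** *There is a Lorentzian metric making $\mathcal F$ totally geodesic and orthogonal to $X$ if and only if the defining form $\omega$ can be chosen so that:*

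* **(A)** *near $\Sigma$, we have $\omega=\alpha+\beta\sigma$, where $\alpha$ is a basic 1-form, $\beta$ is a basic function, and $\sigma$ is a 1-form with $\sigma(X)>0$;*
* **(B)** *near the closure of $N=\{f<0\}$, the bundle $\nu$ has a flow-invariant line field transverse to $\Sigma$.*

*Proof.* Suppose $g(X,\cdot)=-\omega$, and put $k=g+\omega^2/f$ off $\Sigma$. Then $k(X,\cdot)=0$. Off $\Sigma$, the form $g$ is Lorentzian exactly when $k$, as a form on $\nu$, is positive definite on $\{f>0\}$ and Lorentzian on $N$. Moreover, $L_Xk$ and $L_Xg$ agree on $T\mathcal F$. By (2) and the density of $M\setminus\Sigma$, the foliation is totally geodesic for a Lorentzian $g$ exactly when $k$ is basic.

*Necessity.* Take $\omega=-g(X,\cdot)$, and choose the sign of $r$ so that $\omega(Z)>0$ near $\Sigma$. There $D=\omega(Z)^2+f\,g(Z,Z)$ is positive. The basic tensors
$$\beta=\frac1{k(Z,Z)}=\frac fD,\qquad \alpha=\beta\,k(Z,\cdot)=\beta\,g(Z,\cdot)+\frac{\omega(Z)}D\,\omega$$
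extend smoothly across $\Sigma$. So a positive multiple of $\omega$ satisfies (A), with $\sigma=-g(Z,\cdot)$.

The form $fk=\omega^2+fg$ on $\nu$ is smooth on all of $M$. On $N\cup\Sigma$ it has exactly one positive eigenvalue relative to $h$, counted with multiplicity. Its top eigenline is therefore smooth near $N\cup\Sigma$. This line is invariant, because off $\Sigma$ it is a simple eigenline of the basic form $k$. Along $\Sigma$ it is $h$-orthogonal to $\Sigma$. This proves (B).

*Sufficiency.* Rescale $X$ so that $\sigma(X)=1$, and hence $f=\beta$, near $\Sigma$. Let $\chi=\chi(r)\in[0,1]$ equal 1 near $\Sigma$ and have small support. On $\{f>0\}$, put $k=h+\chi\alpha^2/\beta$.

On $N$, let $\pm v_0$ be the unit basic 1-form $h$-dual to the line field. If the support of $\chi$ is small enough, then on its intersection with $N$ we have $|\alpha|^2>|\beta|$, and by (B) we can fix the sign so that $\langle v_0,\alpha\rangle>0$. Let $\pm v$ be the normalization of $\chi\alpha+(1-\chi)v_0$, and put
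$$k=h-\Big(2(1-\chi)+\chi\,\frac{|\alpha|^2}{|\beta|}\Big)v^2 .$$
The coefficient in parentheses exceeds 1, so $k$ is Lorentzian on $\nu$.

Thus $k$ is basic and has the required signature off $\Sigma$. Near $\Sigma$ it equals $h+\alpha^2/\beta$, so there
$$g:=k-\omega^2/f=h-2\alpha\sigma-\beta\sigma^2 .$$
This extends smoothly across $\Sigma$. Along $\Sigma$, it is positive definite on $\ker\sigma$ and has a negative vector $X+\varepsilon W$ as in Lemma 2, so it is Lorentzian. ∎

Condition (B) plays the role of Mounoud's global compatibility condition. His local condition, that $\mathcal F$ be "adapted" [M, Définition 5.6], asks only that $f$ be a basic function times a nowhere zero smooth function near $\Sigma$. The invariant foliations in his Seifert construction also satisfy (A), with $\sigma=\eta$, so that application is unaffected. In general, adaptedness is not enough.

**Example.** On $(\mathbb R/2\pi\mathbb Z)^2\times\mathbb R$, with coordinates $(x,y,r)$, let $X=\partial_x+\lambda\partial_y$, where $\lambda$ is a Liouville number. Choose integers $p_n,q_n$ with $q_1\ge2$, $q_{n+1}\ge2q_n$ and $|p_n+\lambda q_n|\le q_n^{-n}$. Let $\psi$ be a bump function supported in $(1,2)$, with maximum 1. Put
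$$w=\sum_n\psi(q_nr)\sin(p_nx+q_ny),\qquad b(r)=e^{-1/r^2},\qquad R=r+b(r)w,$$
and $\omega=dR+b(R)\,dx$.

The terms of $w$ have disjoint supports. On the $n$-th support, the derivatives of order $j$ of $w$ are $O(r^{-j})$, and those of $Xw$ are $O(q_n^{\,j-n})$. So $b(r)w$ and $Xw$ extend smoothly and vanish to infinite order on $r=0$. Hence $\omega$ is smooth, integrable and nowhere zero near $r=0$, and
$$\omega(X)=b(r)\big(Xw+e^{\,r^{-2}-R^{-2}}\big).$$
The factor in parentheses is smooth and equals 1 on $r=0$. On a thin neighbourhood of the torus $r=0$, that torus is therefore the only tangency leaf, $\omega(X)$ does not change sign, and $\mathcal F$ is adapted. The conditions of [M, Proposition 5.7 and Théorème 5] hold.

Suppose that $u\omega=\alpha+\beta\sigma$ as in (A), with $u$ nowhere zero. Evaluating on $X$ gives $\beta=O(b(r))$. Evaluating on $\partial_y$ then gives
$$u\,b(r)\,\partial_yw=\alpha(\partial_y)+O(b(r)).$$
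The function $\alpha(\partial_y)$ is $X$-invariant, so it depends only on $r$. Since $\partial_yw$ vanishes somewhere on each torus $r=\text{const}$, we get $\alpha(\partial_y)=O(b(r))$. Hence $\partial_yw$ is bounded near $r=0$. But it takes the value $q_n$ on the $n$-th support, a contradiction. By Theorem 3, no Lorentzian metric near $r=0$ makes $\mathcal F$ totally geodesic and orthogonal to $X$.
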